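\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\REAL}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\textit{et~al.}}

\title{Probabilistic Smallest Enclosing Ball via One Sampled Step Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krivo\v{s}ija and Munteanu showed that the set median problem, and with it the probabilistic smallest enclosing ball (pSEB) problem, can be $(1+\eps)$-approximated in time linear in the dimension. We give a short, self-contained proof. One sampled set provides the starting point, a second one provides the step size, and a single run of stochastic subgradient descent returns the average of its iterates. The analysis has two lemmas and uses no concentration inequality. It also improves the running time for sets of $n$ points in $\REAL^d$ from $O(dn/\eps^4\cdot\log^2 1/\eps)$ to $O(dn/\eps^2)$, at the same success probability. Their results on pSEB and on probabilistic support vector data description follow with better running times as well.
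\end{abstract}

\section{Introduction}
In the probabilistic smallest enclosing ball (pSEB) problem, $n$ points appear independently at random locations in $\REAL^d$, or not at all. A center must be chosen beforehand, and it pays the expected distance to the furthest point that appears. Krivo\v{s}ija and Munteanu \cite{KM19} gave the first $(1+\eps)$-approximation with a running time linear in $d$. Their main theorem concerns the \emph{set median} problem, in which a center pays the sum of its maximum distances to $N$ given sets of at most $n$ points each. It states that a $(1+\eps)$-approximation can be found with constant probability in time $O(dn/\eps^4\cdot\log^2 1/\eps)$, regardless of $N$ \cite[Theorem~11]{KM19}.

Their algorithm is a stochastic subgradient descent, but most of the proof deals with what happens before and after the descent. First, the average optimal cost is estimated to within a factor polynomial in $1/\eps$, and a case analysis shows that the starting point is already good on inputs where this does not work. Next, the descent is repeated for $O(\log 1/\eps)$ step sizes. Finally, a good iterate is selected by means of a sampling theorem for metric medians. The application to pSEB needs one more case distinction, depending on how likely it is that no point appears.

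We show that none of these four steps is needed. In particular, the maximum distance from the starting point to \emph{one} random set is enough to set the step size.

\subsection{Related work}
\begin{description}
\item[Probabilistic smallest enclosing ball]
Clustering of probabilistic points goes back to Cormode and McGregor \cite{CM08}. Munteanu, Sohler and Feldman \cite{MSF14} gave an approximation scheme for pSEB in fixed dimension, and their two-case reduction to median problems is used in \cite{KM19}. Recently Gelten \etal~\cite{GMMM26} obtained an approximation scheme for probabilistic $k$-center in high dimensions. It also uses a case distinction, a search over step sizes and a final comparison of candidates. We know of no earlier simplification of the proof in \cite{KM19}.

\item[Sampling techniques for $1$-median]
The cost estimate in \cite{KM19} adapts an argument of Kumar \etal~\cite{KSS10}, and the selection step adapts one of Indyk and Thorup \cite{Indyk00,Thorup04}. The work closest to ours in technique is the $O(d/\eps^2)$ time algorithm of Cohen \etal~\cite[Appendix~C]{CLMPS16} for the geometric median, which is the case $n=1$. They use quantiles of sampled distances to find a small ball that contains the optimum, and then descend within that ball. This relies on the robustness of the median: it cannot be far from a ball that holds a clear majority of the points, see also \cite{LR91,Minsker15}. We take from them the idea of obtaining the step size from robustness, and Lemma~\ref{lem:scale} is this classical property, carried over to sets. Our observation is that a single sampled distance can replace the whole search for the ball. No quantiles, tail bounds or projections are then required.

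\item[Stochastic subgradient descent]
The analysis of averaged iterates in Lemma~\ref{lem:descent} is standard, see Nemirovski \etal~\cite{NJLS09}. The same calculation appears for the best iterate in \cite[Theorem~7]{KM19}. Cardot \etal~\cite{CCZ13} studied averaging for the geometric median. Steps towards a furthest point were used by B\u{a}doiu and Clarkson \cite{BC03}. We keep the random starting point and the update rule of \cite{KM19}, as well as their implicit representation of centers in kernel spaces.
\end{description}

\subsection{Our contributions and outline}
\begin{itemize}
\item In Section~\ref{sec:setmed} we obtain the set median theorem with running time $O(dn/\eps^2)$. The only tools are convexity and the triangle, Cauchy--Schwarz and Markov inequalities.
\item In Section~\ref{sec:pSEB} we deduce the result on pSEB. Non-empty realizations are sampled directly, so the reduction of \cite{MSF14} is not needed.
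\item In Section~\ref{sec:pSVDD} we deduce its kernel version. The dependence on $\eps$ drops from $1/\eps^8\cdot\log^2 1/\eps$ to $1/\eps^4$.
\end{itemize}
All proofs are given in full in Appendix~\ref{append}. They use no result of the papers above.

\subsection{General notation}
Let $[n]=\{1,\ldots,n\}$, let $\norm{\cdot}$ be the Euclidean norm, and let $0<\eps\le 1$. The indicator of an event $\mathcal E$ is $\mathbf 1_{\mathcal E}$. For a finite non-empty set $P\subset\REAL^d$ we write $m(c,P)=\max_{p\in P}\norm{c-p}$. For all $x,y\in\REAL^d$ the triangle inequality gives
\begin{equation}\label{eq:triangle}
m(x,P)-m(y,P)\;\le\;\norm{x-y}\;\le\;m(x,P)+m(y,P).
\end{equation}
Running times refer to a real RAM that can draw a uniform index, or a uniform number from $[0,1]$, in constant time. Our success probability is $1/4$ throughout. The proofs in \cite{KM19} give $1/4$ for the set median and $1/8$ for the applications. Remark~\ref{rem:prob} shows how to reach any constant below $1$ within the same asymptotic time bounds.

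\section{The set median problem}\label{sec:setmed}
We state the problem for a random set, so that one theorem covers the applications too.

\begin{definition}[set median problem]\label{def:setmed}
Let $X$ be a random subset of $\REAL^d$ that takes finitely many values and always satisfies $1\le|X|\le n$. The set median problem for $X$ asks for a minimizer of
\[
F(c)=\Ex{m(c,X)},\qquad c\in\REAL^d.
\]
\end{definition}

The problem of \cite{KM19} is the case where $X=P_j$ for a uniform index $j\in[N]$. Their objective $\sum_{j=1}^N m(c,P_j)$ then equals $N\cdot F(c)$.

As an average of maxima of convex functions, $F$ is convex. It is also continuous and tends to infinity with $\norm{c}$, so it has a minimizer. We fix one, call it $c^*$, and put $\Delta=F(c^*)$.

Algorithm~\ref{alg:descent} is the entire method. All its samples are independent copies of $X$, and ties are broken by a fixed rule.

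\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Subgradient descent with one sampled step size}\label{alg:descent}
\KwData{Samples of a random non-empty set $X\subset\REAL^d$, a parameter $\eps$}
\KwResult{A center $\tilde c\in\REAL^d$}
Sample a set $A$ and let $c_0$ be its first point\;
Sample a set $B$ and let $r\leftarrow m(c_0,B)$\;
$\ell\leftarrow\lceil(36/\eps)^2\rceil$ and $s\leftarrow r/\sqrt{\ell}$\;
\For{$i\leftarrow 0$ \KwTo $\ell-1$}{
  Sample a set $X_i$ and find a point $p_i\in X_i$ furthest from $c_i$\;
  $g_i\leftarrow (c_i-p_i)/\norm{c_i-p_i}$, or $g_i\leftarrow 0$ if $c_i=p_i$\;
  $c_{i+1}\leftarrow c_i-s\,g_i$\;
}
\Return $\tilde c=(c_0+\cdots+c_{\ell-1})/\ell$\;
\end{algorithm}

Let $R=\norm{c_0-c^*}$ be the initial distance to the optimum. We begin with the usual bound on the error of the descent.

\begin{lemma}\label{lem:descent}
Whenever $r>0$, the output of Algorithm~\ref{alg:descent} satisfies
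\[
\Ex{F(\tilde c)-\Delta\mid A,B}\le\frac{R^2/r+r}{2\sqrt{\ell}}.
\]
\end{lemma}

We would like the numerator to be $O(\Delta)$. Asking for $r\approx\Delta$ is too much, because $\Delta$ may be dominated by a distant set that a small sample never sees. But it is enough to have $r\ge R/4$. The numerator is then at most $4R+r$, which is \emph{linear} in $R$ and $r$, and both have expectation $O(\Delta)$.

So we only have to show that $r$ is not too small, and this follows from the optimality of $c^*$. If most sets were much closer to $c_0$ than $c^*$ is, then $c_0$ would be the better center.

\begin{lemma}\label{lem:scale}
For every fixed $c_0\in\REAL^d$ and $R=\norm{c_0-c^*}$ we have $\Pr{m(c_0,X)\ge R/4}\ge 1/3$.
\end{lemma}

The two lemmas and one application of Markov's inequality give the main theorem.

\begin{theorem}\label{thm:main}
With probability at least $1/4$, Algorithm~\ref{alg:descent} returns a center with $F(\tilde c)\le(1+\eps)F(c^*)$. It uses $O(1/\eps^2)$ samples of $X$ and $O(dn/\eps^2)$ further time.

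In particular, given non-empty sets $P_1,\ldots,P_N\subset\REAL^d$ of at most $n$ points each, one can compute in time $O(dn/\eps^2)$ a center $\tilde c$ such that, with probability at least $1/4$,
\[
\sum_{j=1}^N m(\tilde c,P_j)\le(1+\eps)\min_{c\in\REAL^d}\sum_{j=1}^N m(c,P_j).
\]
\end{theorem}

\section{Applications}
\subsection{Probabilistic smallest enclosing ball}\label{sec:pSEB}
The input consists of distributions $D_1,\ldots,D_n$. Each is given as a list of $z$ locations in $\REAL^d\cup\{\bot\}$ with their probabilities, where $\bot$ stands for an absent point. Draw $Y_i\sim D_i$ independently and let $Y=\{Y_1,\ldots,Y_n\}\setminus\{\bot\}$. We set $m(c,\emptyset)=0$.

\begin{definition}[\cite{MSF14}]
The pSEB problem asks for a center $c\in\REAL^d$ minimizing $\Ex{m(c,Y)}$.
\end{definition}

Theorem~\ref{thm:main} does not apply to $Y$ itself, since $Y$ may be empty. If $Y$ is empty with probability one, then every center is optimal. Otherwise let $X$ be distributed as $Y$ conditioned on $Y\ne\emptyset$. Then
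\begin{equation}\label{eq:condition}
\Ex{m(c,Y)}=\Pr{Y\ne\emptyset}\cdot\Ex{m(c,X)}\qquad\text{for all }c,
\end{equation}
so every center has the same approximation ratio for $X$ as for $Y$.

Sampling $X$ by rejection is slow when $Y$ is usually empty, which is the reason for the two cases in \cite{MSF14,KM19}. Instead we first draw the smallest index of a point that is present. Splitting a union of events by the first one that occurs is a standard device, see for example \cite{KLM89}.

\begin{lemma}\label{lem:sample}
In time $O(nz)$ one can decide whether $\Pr{Y\ne\emptyset}>0$ and, if so, draw a sample of $X$.
\end{lemma}

Running Algorithm~\ref{alg:descent} on these samples gives the following.

\begin{theorem}\label{thm:pSEB}
In time $O((d+z)n/\eps^2)$ one can compute a center $\tilde c$ such that, with probability at least $1/4$,
\[
\Ex{m(\tilde c,Y)}\le(1+\eps)\min_{c\in\REAL^d}\Ex{m(c,Y)},
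\]
where the expectations are over $Y$ only.
\end{theorem}

The algorithm of \cite[Theorem~14]{KM19} takes time $O(dn\cdot(z/\eps^3\cdot\log 1/\eps+1/\eps^4\cdot\log^2 1/\eps))$ for this task.

\subsection{Probabilistic support vector data description}\label{sec:pSVDD}
Support vector data description \cite{TD04} fits a ball in the feature space of a kernel. Let $K(x,y)=\langle\varphi(x),\varphi(y)\rangle$, where $\varphi$ maps $\REAL^d$ to a real Hilbert space $\mathcal H$. As in \cite{KM19}, one evaluation of $K$ is assumed to take time $O(d)$.

\begin{definition}[\cite{KM19}]
With $Y$ as above, the probabilistic support vector data description problem asks for a center $c\in\mathcal H$ minimizing $\Ex{m(c,\varphi(Y))}$.
\end{definition}

Each iterate of Algorithm~\ref{alg:descent} is a linear combination of sampled points, so it can be stored by its coefficients, as in \cite{KM19}. We also store its squared norm. A distance then costs $O(\ell)$ kernel evaluations.

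\begin{theorem}\label{thm:pSVDD}
In time $O(nz/\eps^2+dn/\eps^4)$ one can compute a center $\tilde c\in\mathcal H$, given as a linear combination of the images of $O(1/\eps^2)$ input locations, such that with probability at least $1/4$,
\[
\Ex{m(\tilde c,\varphi(Y))}\le(1+\eps)\min_{c\in\mathcal H}\Ex{m(c,\varphi(Y))},
\]
where the expectations are over $Y$ only.
\end{theorem}

The corresponding bound in \cite[Theorem~16]{KM19} is $O(dn\cdot(z/\eps^3\cdot\log 1/\eps+1/\eps^8\cdot\log^2 1/\eps))$.

\section{Conclusion and open problems}
The three approximation theorems of \cite{KM19} follow from one run of averaged subgradient descent, without ever evaluating or estimating the objective. The step size only has to be large enough with constant probability and small enough in expectation, and one sample achieves both. We leave open whether the same idea can remove the search over step sizes for $k>1$ centers \cite{GMMM26}. It would also be interesting to know whether the term $dn/\eps^4$ in Theorem~\ref{thm:pSVDD} can be reduced.

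\appendix
\section{Omitted proofs}\label{append}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Condition on $A$ and $B$ throughout, so that $c_0$, $R$, $r$ and $s$ are fixed. We have $\norm{g_i}\le1$ and $\langle g_i,c_i-p_i\rangle=m(c_i,X_i)$, also when $c_i=p_i$. By the Cauchy--Schwarz inequality,
\[
\langle g_i,c_i-c^*\rangle=\langle g_i,c_i-p_i\rangle-\langle g_i,c^*-p_i\rangle\ge m(c_i,X_i)-m(c^*,X_i).
\]
Expanding $\norm{c_i-c^*-s\,g_i}^2$ therefore gives
\[
\norm{c_{i+1}-c^*}^2\le\norm{c_i-c^*}^2-2s\bigl(m(c_i,X_i)-m(c^*,X_i)\bigr)+s^2.
\]
Since $X_i$ is independent of $c_i$, the difference in parentheses has expectation $\Ex{F(c_i)-\Delta}$. Take expectations and sum over $i=0,\ldots,\ell-1$. The squared distances telescope, and
\[
2s\sum_{i=0}^{\ell-1}\Ex{F(c_i)-\Delta}\le R^2+\ell s^2=R^2+r^2.
\]
By convexity of $F$ the left side is at least $2s\ell\cdot\Ex{F(\tilde c)-\Delta}$. Divide by $2s\ell=2r\sqrt\ell$.
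\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
The claim is trivial if $R=0$, so assume $R>0$. Let $\alpha=\Pr{m(c_0,X)\ge R/4}$ and $Z=m(c_0,X)-m(c^*,X)$. The first inequality in \eqref{eq:triangle} gives $Z\le R$. The second gives $Z\le 2m(c_0,X)-R$, so $Z\le-R/2$ whenever $m(c_0,X)<R/4$. Since $c^*$ is optimal,
\[
0\le F(c_0)-F(c^*)=\Ex{Z}\le\alpha R-(1-\alpha)R/2.
\]
Hence $\alpha\ge1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $R\le m(c^*,A)$ because $c_0\in A$, and $r\le R+m(c^*,B)$ by \eqref{eq:triangle}. Thus
\[
\Ex{R}\le\Delta\qquad\text{and}\qquad\Ex{r}\le2\Delta.
\]
Let $\mathcal E$ be the event $r\ge R/4$, which is determined by $A$ and $B$. Since $B$ is independent of $c_0$, Lemma~\ref{lem:scale} gives $\Pr{\mathcal E}\ge1/3$.

On $\mathcal E$ we have $\Ex{F(\tilde c)-\Delta\mid A,B}\le(4R+r)/(2\sqrt\ell)$. If $r>0$, this follows from Lemma~\ref{lem:descent}. If $r=0$, then $R=s=0$ and $\tilde c=c^*$. Therefore
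\begin{equation}\label{eq:final}
\Ex{\mathbf 1_{\mathcal E}\cdot(F(\tilde c)-\Delta)}\le\frac{4\,\Ex{R}+\Ex{r}}{2\sqrt\ell}\le\frac{3\Delta}{\sqrt\ell}\le\frac{\eps\Delta}{12}.
\end{equation}
The random variable $\mathbf 1_{\mathcal E}\cdot(F(\tilde c)-\Delta)$ is non-negative. By Markov's inequality it exceeds $\eps\Delta$ with probability at most $1/12$. (If $\Delta=0$, it vanishes almost surely.) So with probability at least $1/3-1/12=1/4$, the event $\mathcal E$ occurs and $F(\tilde c)\le(1+\eps)\Delta$.

The algorithm draws $\ell+2=O(1/\eps^2)$ samples and spends $O(dn)$ time on each. For a given family $P_1,\ldots,P_N$, a sample is obtained by drawing a uniform index.
\end{proof}

\begin{remark}\label{rem:prob}
For a higher success probability, let $B$ be the union of $k$ independent samples $B_1,\ldots,B_k$. Then $\Pr{\mathcal E}\ge1-(2/3)^k$ by Lemma~\ref{lem:scale}. Also $r\le R+\sum_{j=1}^k m(c^*,B_j)$, so $\Ex{r}\le(k+1)\Delta$. By the first inequality in \eqref{eq:final} and Markov's inequality, the failure probability is at most
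\[
(2/3)^k+\frac{k+5}{2\eps\sqrt\ell}.
\]
This is below any prescribed positive constant for suitable $k=O(1)$ and $\ell=O(1/\eps^2)$.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
The event $Y\ne\emptyset$ is the disjoint union of the events
\[
\mathcal E_i=\{Y_1=\cdots=Y_{i-1}=\bot,\ Y_i\ne\bot\},\qquad i\in[n].
\]
Their probabilities $w_i=\Pr{Y_i\ne\bot}\prod_{h<i}\Pr{Y_h=\bot}$ and the sum $W=\sum_i w_i=\Pr{Y\ne\emptyset}$ can be computed in time $O(nz)$ with a running product. If $W>0$, choose $i$ with probability $w_i/W$. Omit the points with index below $i$, draw $Y_i$ from $D_i$ conditioned on $Y_i\ne\bot$, and draw $Y_h\sim D_h$ independently for all $h>i$. By independence, this samples $Y$ conditioned on $\mathcal E_i$. The mixture over $i$ is therefore $Y$ conditioned on $Y\ne\emptyset$. Choosing $i$ takes time $O(n)$, and each of the at most $n$ further draws scans $z$ probabilities. The sample is returned as a list of pointers to locations.
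\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pSEB}]
If $\Pr{Y\ne\emptyset}=0$, return the origin. Otherwise apply Theorem~\ref{thm:main} to $X$. The guarantee carries over to $Y$ by \eqref{eq:condition}. Each of the $O(1/\eps^2)$ samples takes time $O(nz)$ to draw, by Lemma~\ref{lem:sample}, and time $O(dn)$ to process.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pSVDD}]
Again return the origin if $\Pr{Y\ne\emptyset}=0$. Otherwise let $V\subseteq\mathcal H$ be the finite-dimensional span of the images of all input locations. Orthogonal projection onto $V$ does not increase the distance to any of these images, so the minimum over $\mathcal H$ is attained in $V$. The guarantee thus follows from Theorem~\ref{thm:main}, applied to $\varphi(X)$ in $V$, and from \eqref{eq:condition}, which holds equally for $\varphi(Y)$ and $\varphi(X)$.

To run the algorithm, store $c_i=\sum_{h=0}^i\gamma_h\varphi(q_h)$ as a list of locations $q_h$ and coefficients $\gamma_h$, together with $\norm{c_i}^2$. Initially $c_0=\varphi(q_0)$ and $\norm{c_0}^2=K(q_0,q_0)$. For any location $q$, the values
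\[
\langle c_i,\varphi(q)\rangle=\sum_{h=0}^i\gamma_hK(q_h,q)
\quad\text{and}\quad
\norm{c_i-\varphi(q)}^2=\norm{c_i}^2-2\langle c_i,\varphi(q)\rangle+K(q,q)
\]
take time $O(d\ell)$. So $r$ and each furthest point $p_i=\varphi(q)$ can be found in time $O(dn\ell)$. The update is $c_{i+1}=(1-\lambda)c_i+\lambda\varphi(q)$ with $\lambda=s/\norm{c_i-\varphi(q)}$, or with $\lambda=0$ if this distance is zero. It gives
\[
\norm{c_{i+1}}^2=(1-\lambda)^2\norm{c_i}^2+2\lambda(1-\lambda)\langle c_i,\varphi(q)\rangle+\lambda^2K(q,q).
\]
The coefficients of the iterate and of the running sum of iterates are updated in time $O(\ell)$. Including the sampling, the total time is $O(nz\ell+dn\ell^2)=O(nz/\eps^2+dn/\eps^4)$.
\end{proof}

\end{document}
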